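\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title{Note on all-loop off-shell relations in nonlinear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized $U(1)$ identity of Chen, Du, Li and Liu gives the color relations of tree-level off-shell currents in the $U(N)$ nonlinear sigma model. We take this problem to all loop orders. For any number $n$ of legs, all of which may be off shell, and any number $L\geq2$ of loops, we prove a determinant identity among partial Green functions. It contains exponentially many relations that do not follow from $U(1)$ decoupling. We also prove that no color relation, apart from reflection, involves an $SU(N)$ term with more than $n$ index loops. This bound is sharp for even $n$. For $4\leq n\leq6$ and $L\geq3$, the determinant identity, decoupling and reflection give all color relations. This removes the assumption under which the all-loop relations of Naculich and of Edison and Naculich were derived.
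\end{abstract}

\section{Introduction}

When all interactions are built from structure constants, the coefficients of the trace decomposition obey linear relations. At tree level these are the Kleiss-Kuijf (KK) relations \cite{KK,DDM}, which color-kinematics duality supplements by the BCJ relations \cite{BCJ}. At one loop they fix the double-trace terms through the single-trace terms \cite{BDDK,DDM}.

In the nonlinear sigma model, the off-shell $U(1)$ identity was found in \cite{CD}. Chen, Du, Li and Liu \cite{CDLL} extended it to a generalized $U(1)$ identity, the off-shell form of the KK relations in Cayley parametrization, and left its loop-level extension open. Later work gave off-shell BCJ relations \cite{CLL}, BCJ numerators \cite{DF}, a cubic action \cite{CS} and relations for its currents \cite{MS,Peng}, and one-loop relations to Yang-Mills theory \cite{GY}.

Beyond one loop the color relations are known only in part, even on shell. The KK form does not persist: for the two-loop subleading single-trace terms it fails at eight points \cite{FJH,EN6}. The two-loop relations have been studied up to eight points \cite{Dunbar23,Dunbar26}. All-loop relations beyond $U(1)$ decoupling were obtained for four, five and six legs \cite{Nac,EN5,EN6,NO}. Those derivations assume that every color factor is a combination of graphs built by attaching rungs between external legs. An all-order proof of this assumption was asked for in \cite{Nac}.

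We therefore ask which relations hold at every loop order and every multiplicity. Let $G^{(L)}$ be the connected $L$-loop Green function of $n\geq4$ fields $\pi\propto\log U$, with arbitrary off-shell momenta and generators $T_1,\dots,T_n$. Its trace decomposition is
\begin{equation}
G^{(L)}=\sum_{\sigma\in S_n}\sum_{j\geq0}N^j\,G^{(L)}_j(\sigma)\Tr_\sigma,
\qquad
\Tr_\sigma=\prod_{\text{cycles }(i_1\dots i_l)\text{ of }\sigma}\Tr(T_{i_1}\cdots T_{i_l}).
\label{trace}
\end{equation}
If $\sigma$ has $c(\sigma)$ cycles, the term $N^j\Tr_\sigma$ has $b=j+c(\sigma)$ \emph{index loops}. A \emph{color relation} is a linear relation among the $G_j^{(L)}(\sigma)$, with numerical coefficients, which is obeyed by the color factor of every connected cubic graph with $n$ legs and $L$ loops. We prove three results.

\medskip\noindent{\bf I. Determinant identity.} \emph{Let $L\geq2$, and let $\alpha=\{\alpha_1,\dots,\alpha_r\}$ and $\beta=\{\beta_1,\dots,\beta_r\}$ be any two ordered subsets of the legs, with $r\geq0$. Then}
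\begin{equation}
\sum_{\sigma\in S_n}\Delta_{\alpha,\beta}(\sigma)\,G_0^{(L)}(\sigma)=0,
\qquad
\Delta_{\alpha,\beta}(\sigma)=\det\big[\delta_{\sigma(\alpha_i),\beta_k}\big]_{i,k=1}^r .
\label{main}
\end{equation}
The determinant selects the trace structures in which each element of $\alpha$ is directly followed by an element of $\beta$, and weights them by the sign of this matching. For example,
\begin{itemize}
\item for $r=0$, the sum of all the $G_0^{(L)}(\sigma)$ vanishes;
\item for $r=1$, the sum over the structures in which $\beta_1$ follows $\alpha_1$ vanishes.
\end{itemize}
For $n=4m$ and $L\geq\max(2,2m-1)$, at least $(3^m-1)/2$ of these relations are independent modulo decoupling and reflection. The form of \eqref{main} for Cayley currents is \eqref{cayleyloop}.

\medskip\noindent{\bf II. Bound on index loops.} \emph{Take the generators traceless and impose reflection symmetry. Then no further color relation, at any loop order, involves a coefficient with $b>n$.} Hence the number of relations is bounded independently of $L$. For even $n$ and every odd $L\geq n-1$, some relation does involve $b=n$.

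\medskip\noindent{\bf III. Completeness up to six points.} \emph{For $n=4,5$ with $L\geq2$, and for $n=6$ with $L\geq3$, every color relation follows from \eqref{main}, decoupling and reflection. The all-loop relations of \cite{Nac,EN5,EN6} hold in these cases without any assumption on rungs.}

\medskip
The proofs concern color only, so they also apply to Yang-Mills theory. We keep odd $n$ for that reason, although odd-point functions vanish in the sigma model.

Result I comes from evaluating color graphs on the superalgebra $gl(1|1)$. That this evaluation kills graphs with a vertex not attached to a leg is known in knot theory \cite{FKV,Kricker}. What is new here is its conversion into relations among partial functions, and the proof that these are the missing relations for $n\leq6$. Result II comes from reducing products of traces to connected graphs while counting powers of $N$. Its last step uses the ladder graphs of Vogel \cite{Vogel}.

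Section 2 fixes conventions and relates the present setting to the tree-level identity of \cite{CDLL}. Section 3 works out a four-point example. Sections 4, 5 and 6 prove I, II and III, and section 7 states what remains open.

\section{Preparation: Feynman rules, color spaces and $U(1)$ identities}

\subsection{Feynman rules}

We normalize $\Tr(T^aT^b)=\delta^{ab}$ and set $f^{abc}=\Tr([T^a,T^b]T^c)$. With $U=\exp(i\sqrt2\,\pi/F)$ the Lagrangian is
\begin{equation}
\mathcal L=\frac{F^2}{4}\Tr(\partial_\mu U\partial^\mu U^\dagger)
=\sum_{k\geq0}\frac{(-2/F^2)^k}{(2k+2)!}\Tr\big(\partial_\mu\pi\,\ad_\pi^{2k}\,\partial^\mu\pi\big).
\label{lag}
\end{equation}
We use dimensional regularization, in which the measure gives no vertices. Each vertex of \eqref{lag} is a sum of trees of $f$'s. Therefore $G^{(L)}$ is a sum of kinematic factors times the color factors $W(\Gamma)$ of connected cubic graphs $\Gamma$ with $L$ loops. Such a graph has $n+2L-2$ vertices. Color relations hold graph by graph, and so at every order in the regulator.

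\subsection{Color spaces}

The $U(N)$ color sums are done with
\begin{equation}
\Tr(PT^a)\Tr(QT^a)=\Tr(PQ),\qquad \Tr(PT^aQT^a)=\Tr P\Tr Q,\qquad \Tr1=N .
\label{fierz}
\end{equation}
The result has three standard properties.
\begin{itemize}
\item \emph{Genus expansion.} Only $b=L+1-2g$ occurs, with integer $g\geq0$.
\item \emph{Reflection.} Reversing all vertices gives $G_j^{(L)}(\sigma^{-1})=(-1)^nG_j^{(L)}(\sigma)$.
\item \emph{Decoupling.} $W(\Gamma)$ vanishes when any $T_i$ is the unit matrix.
\end{itemize}
The $SU(N)$ form of a color factor is obtained by dropping the $\sigma$ with fixed points. By decoupling, the $U(N)$ form is recovered from it by
\begin{equation}
T_i\to T_i-\frac1N\Tr T_i .
\label{subst}
\end{equation}
This substitution preserves $b$.

Let $V_b$ be the span of the $SU(N)$ structures
\begin{equation}
N^{b-c(\sigma)}\,t_\sigma,\qquad t_\sigma=\Tr_\sigma+(-1)^n\Tr_{\sigma^{-1}},
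\end{equation}
where $\sigma$ has no fixed point and $c(\sigma)\leq b$. All spans are taken with coefficients independent of $N$. Let $K_b\subset V_b$ consist of the elements for which \eqref{subst} produces no negative power of $N$. These are the solutions of the decoupling identities. If $C^{(L)}$ is the span of the $L$-loop $W(\Gamma)$, then
\begin{equation}
C^{(L)}\ \subset\ K^{(L)}\equiv\bigoplus_{g\geq0}K_{L+1-2g}\ \subset\ V^{(L)}\equiv\bigoplus_{g\geq0}V_{L+1-2g}.
\end{equation}
As in \cite{EN6}, the number of color relations is $\dim V^{(L)}-\dim C^{(L)}$.

\subsection{Currents and the generalized $U(1)$ identity}

A current is obtained from $G^{(L)}$ by amputating legs $2,\dots,n$ and putting them on shell. Consider another parametrization, $\pi=\lambda(\phi)=\sum_k\lambda_k\phi^k$ with $\lambda_1=1$. The Cayley parametrization, normalized as in \cite{KNT}, has
\begin{equation}
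\lambda(\phi)=\sqrt2F\arctan\frac{\phi}{\sqrt2F}.
\end{equation}
The on-shell legs do not depend on this choice \cite{KOS}; the wave-function corrections are scaleless and vanish. Let $J^{[k]}$ be the current with the operator $\phi^k$ on leg $1$, and put $J=J^{[1]}$. The current of $\pi$ is then
\begin{equation}
J_\pi=\sum_k\lambda_kJ^{[k]}.
\label{redef}
\end{equation}

At tree level, $J^{[k]}(w)$ is the sum of $J(w_1)\cdots J(w_k)$ over the divisions of the ordered set $w$ into $k$ consecutive nonempty parts. Regard the $T_i$ as noncommuting letters and form the series $\Phi=\sum_wJ(w)\,w$ and $\Pi=\sum_wJ_\pi(w)\,w$. Up to words with repeated letters, $\Pi=\lambda(\Phi)$.

By \eqref{lag}, $\Pi$ is a sum of nested commutators. The substitution $T_i\to T_i\otimes1+1\otimes T_i$ therefore sends $\Pi$ to $\Pi\otimes1+1\otimes\Pi$, as in Ree's characterization of Lie elements \cite{Ree}. It sends $\Phi$ to $\lambda^{-1}\big(\lambda(\Phi)\otimes1+1\otimes\lambda(\Phi)\big)$. For disjoint nonempty $\alpha$ and $\beta$, the coefficient of $\alpha\otimes\beta$ gives
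\begin{equation}
\sum_{w\in OP(\alpha\cup\beta)}J(w)=\sum_{\text{divisions}}c_{RS}\,J(A_1)\cdots J(A_R)\,J(B_1)\cdots J(B_S).
\label{tree}
\end{equation}
Here $OP$ denotes the orderings that preserve the order within $\alpha$ and within $\beta$. The $A_i$ and $B_i$ divide $\alpha$ and $\beta$, and $\lambda^{-1}(\lambda(x)+\lambda(y))=\sum c_{RS}\,x^Ry^S$.

In Cayley parametrization this series is $(x+y)/(1-xy/2F^2)$. Thus $c_{RS}=(1/2F^2)^{(R+S-1)/2}$ when $|R-S|=1$, and $c_{RS}=0$ otherwise. This is the identity of \cite{CDLL}.

So that identity is the image under \eqref{redef} of the $L=0$ color relations. For $L\geq2$ the same map turns \eqref{main} into an identity for Cayley currents,
\begin{equation}
\sum_\sigma\Delta_{\alpha,\beta}(\sigma)\,J_0^{(L)}(\sigma)
=-\sum_{k\geq1}\frac{1}{2k+1}\Big(\frac{-1}{2F^2}\Big)^k\sum_\sigma\Delta_{\alpha,\beta}(\sigma)\,J_0^{[2k+1](L)}(\sigma),
\label{cayleyloop}
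\end{equation}
where the partial currents are defined as in \eqref{trace}.

\section{Direct calculation of a four-point example}

For traceless generators write $\delta_{12}=\Tr(T_1T_2)$ and $S_{1234}=\Tr(T_1T_2T_3T_4)+\Tr(T_4T_3T_2T_1)$. The color factors of the tree, the box and the nonplanar double box are (see eq.~(2.17) of \cite{NO})
\begin{align}
f^{12e}f^{e34}&=S_{1234}-S_{1243},\label{ctree}\\
B_{1234}&=NS_{1234}+2(\delta_{12}\delta_{34}+\delta_{13}\delta_{24}+\delta_{14}\delta_{23}),\label{cbox}\\
X_{12|34}&=2S_{1234}+2S_{1243}-4S_{1324}+2N(2\delta_{12}\delta_{34}-\delta_{13}\delta_{24}-\delta_{14}\delta_{23}).\label{cnp}
\end{align}

{\bf Even $L$.} At order $N^0$ only four-cycles and transpositions occur. For $\alpha=\{1\}$ and $\beta=\{2\}$, the identity \eqref{main} reads
\begin{equation}
G_0^{(L)}(1234)+G_0^{(L)}(1243)+G_0^{(L)}\big((12)(3)(4)\big)=0 .
\label{ex}
\end{equation}
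We check it on \eqref{cnp}. The single-trace part is a combination of trees and is unchanged by \eqref{subst}. At order $N^0$, the double-trace part gives the coefficient $-4$ to the transpositions $(12)$ and $(34)$, and $+2$ to the other four. So \eqref{ex} becomes $2+2-4=0$. For $\beta=\{3\}$ we find $-4+2+2=0$.

The tree \eqref{ctree} obeys decoupling, but it gives $-1$ for $\alpha=\{1\}$, $\beta=\{3\}$. Hence \eqref{ex} is not a decoupling identity.

{\bf Odd $L$.} Let $a=\sum_ja_jN^j$ be the sum of the three $SU(N)$ coefficients of the $S$'s. Let $e=\sum_je_jN^j$ be the sum of the three coefficients of the $\delta\delta$'s. Then $a$ is odd in $N$ and $e$ is even. Applying \eqref{subst} and adding all the coefficients gives
\begin{equation}
\sum_{\sigma,j}N^jG_j^{(L)}(\sigma)=2a\Big(1-\frac4N+\frac6{N^2}-\frac3{N^3}\Big)+e\Big(1-\frac1N\Big)^2 .
\end{equation}
The absence of negative powers requires $e_0=6a_1$. The $r=0$ identity says that the $N^0$ term, $-8a_1-6a_3+e_0+e_2$, vanishes too. Thus
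\begin{equation}
e_2=2a_1+6a_3\qquad(L\geq3).
\end{equation}
This is eq.~(4.20) of \cite{EN6}, whose double traces carry an extra factor of two. It is the one odd-loop four-point relation found there that does not follow from decoupling.

\section{Proof of the determinant identity}

It suffices to prove \eqref{main} for a single color factor $W(\Gamma)=\sum N^jW_j(\sigma)\Tr_\sigma$. We evaluate $\Gamma$ on supermatrices in two ways.
\begin{itemize}
\item The trace expansion gives the left hand side of \eqref{main}, for a suitable choice of external matrices.
\item The component expansion gives zero.
\end{itemize}
We then count how many of the relations are new.

\subsection{Evaluation on supermatrices}

Consider $2\times2$ matrices
\begin{equation}
Y=\begin{pmatrix}v+u/2&\psi\\ \chi&v-u/2\end{pmatrix},\qquad \Str Y=Y_{11}-Y_{22}=u,
\end{equation}
with commuting $u,v$ and anticommuting $\psi,\chi$. The supertrace is cyclic on such matrices. Assign $\Str([Y,Y']Y'')$ to each vertex of $\Gamma$. On each internal edge, contract the two matrices with the inverse of the form
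\begin{equation}
\Str(YY')=uv'+vu'+\psi\chi'-\chi\psi' .
\label{form}
\end{equation}
Call the result $\widetilde W(\Gamma)$.

{\bf Step-1.} By definition, the contraction obeys the first rule of \eqref{fierz} with $\Str$ in place of $\Tr$. For the second rule, let $y$ be a column and $z$ a row, each with a commuting first entry and an anticommuting second entry. Then $\Str(yz)=zy$, and the matrices $yz$ span all supermatrices. For $P=yz$ and $Q=y'z'$,
\begin{equation}
\Str(PYQY)=\Str(y'zY)\Str(yz'Y)\ \longrightarrow\ \Str(y'z\,yz')=\Str P\,\Str Q .
\end{equation}
The color algebra is therefore that of $U(N)$, except that $\Str1=0$ replaces $N$. Hence
\begin{equation}
\widetilde W(\Gamma)=\sum_\sigma W_0(\sigma)\Str_\sigma .
\label{super}
\end{equation}

{\bf Step-2.} Take $T_i=y_iz_i$, so that $\Str_\sigma=\prod_i z_iy_{\sigma(i)}$. With independent Grassmann numbers $\eta_i$ and $\xi_i$, choose
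\begin{equation}
z_i=\begin{cases}(0,\eta_i)&i\in\alpha\\(1,0)&i\notin\alpha\end{cases},
\qquad
y_i=\begin{cases}(0,\xi_i)^T&i\in\beta\\(1,0)^T&i\notin\beta\end{cases}.
\label{choice}
\end{equation}
The product vanishes unless $\sigma$ maps $\alpha$ onto $\beta$. In that case it equals $\prod_{i\in\alpha}\eta_i\xi_{\sigma(i)}$. Reordering the $\xi$'s gives
\begin{equation}
\Str_\sigma=\Delta_{\alpha,\beta}(\sigma)\prod_{k=1}^r\eta_{\alpha_k}\xi_{\beta_k}.
\label{minor}
\end{equation}

{\bf Step-3.} The vertex $\Str([Y,Y']Y'')$ contains no $v$, because the unit matrix is central. It vanishes on three diagonal matrices, and it is Grassmann even. So each of its terms contains two off-diagonal entries and exactly one $u$.

By \eqref{form}, an internal edge contracts $u$ only with $v$. In a nonzero contribution, the $u$ of every vertex must therefore come from an external leg. For $L\geq2$ there are $n+2L-2>n$ vertices, so this is impossible and $\widetilde W(\Gamma)=0$. Together with \eqref{super} and \eqref{minor}, this proves \eqref{main}.

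\subsection{Independence from the decoupling identities}
\label{sec:rank}

For $Z\in K^{(L)}$, with $U(N)$ coefficients $Z_j(\sigma)$, define
\begin{equation}
M_{\alpha,\beta}(Z)=\sum_\sigma\Delta_{\alpha,\beta}(\sigma)Z_0(\sigma).
\end{equation}
Let $\rho(n,L)$ be the rank of this family of functionals on $K^{(L)}$. It counts the relations in \eqref{main} that are independent of decoupling and reflection. We bound it from below with explicit elements.

\emph{i) Trees, which lie in $K_1$.} Take the half-ladder with legs $1,2$ at one end and $n-1,n$ at the other. Let $\alpha=\{i\}$ and $\beta=\{k\}$ with $i\neq k$. In \eqref{choice}, $T_i$ and $T_k$ are off-diagonal and all other matrices equal $E=\mathrm{diag}(1,0)$. Since $[E,E]=0$, the result vanishes unless $i$ and $k$ sit at opposite ends. In that case each commutator with $E$ gives a sign.

For $i=k$ the result is zero, because a single trace has no fixed point. Using antisymmetry at the ends and reflection, the matrix $M_{\{i\},\{k\}}$ is
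\begin{equation}
\pm\big(xx'^T+(-1)^nx'x^T\big),\qquad x=\mathbf e_1-\mathbf e_2,\quad x'=\mathbf e_{n-1}-\mathbf e_n,
\end{equation}
where the $\mathbf e_i$ are unit vectors. Under relabeling, these matrices span the irreducible $S_n$ representation $(n-2,2)$ for even $n$ and $(n-2,1,1)$ for odd $n$. Hence, for even $L$,
\begin{equation}
\rho\geq\tfrac12n(n-3)\quad(n\text{ even}),\qquad \rho\geq\tfrac12(n-1)(n-2)\quad(n\text{ odd}).
\end{equation}

\emph{ii) The one-loop ring, which lies in $K_2$.} Its $U(N)$ form is a sum over subsets $I$ of the legs. Each term is $(-1)^{|I|}$ times a trace over $I$ and a trace over the complement. The order $N^0$ omits the empty and the full subset. For even $n$ this gives $M_{\emptyset,\emptyset}=-2$, so $\rho\geq1$ for odd $L$.

\emph{iii) The ten products $f^{abc}f^{def}$ at $n=6$, which lie in $K_2$.} Let $Z=\sum q(abc|def)f^{abc}f^{def}$, summed over the ten splittings. Here $q$ is antisymmetric in each triple and symmetric under their exchange. Put
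\[
q_1=q(135|246),\quad q_2=q(136|245),\quad q_3=q(145|236),\quad q_4=q(146|235).
\]
For disjoint $\alpha,\beta$ with $r=2$, each triple must contain one element of $\alpha$ and one of $\beta$. Thus
\begin{align}
M_{\{1,2\},\{3,4\}}(Z)&=q_1+q_2-q_3-q_4,\nonumber\\
M_{\{1,2\},\{5,6\}}(Z)&=q_1-q_2+q_3-q_4,\\
M_{\{3,4\},\{5,6\}}(Z)&=q_1-q_2-q_3+q_4.\nonumber
\end{align}
If all the $M_{\alpha,\beta}(Z)$ vanish, then $q_1=q_2$ for every labeling. So $q$ is symmetric under every exchange of two entries from different triples. A transposition inside a triple is a product of three such exchanges, and therefore $q=-q=0$.

The functionals thus have rank ten on these products. The products have $M_{\emptyset,\emptyset}=0$, so the ring adds one. We get $\rho(6,L)\geq11$ for odd $L$.

\emph{iv) Products at $n=4m$.} Divide the legs into $m$ blocks of four. On each block choose the box or one of two independent trees. Trees have $M_{\emptyset,\emptyset}=0$, so by \emph{i)} and \emph{ii)} these three choices have independent values of $M$. Up to sign, $M_{\alpha,\beta}$ factorizes over the blocks, so the $3^m$ products have independent values as well. They have $b\leq2m$, and each parity of $b$ occurs $(3^m\pm1)/2$ times. Hence $\rho(4m,L)\geq(3^m-1)/2$ for $L\geq2m-1$.

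\section{Proof of the bound on index loops}

Result II is the inclusion
\begin{equation}
V_b\subset C^{(L)}\qquad\text{for }n<b\leq L+1,\quad b\equiv L+1\ (\mathrm{mod}\ 2).
\label{bound}
\end{equation}
All generators in this section are traceless. Let $\mathcal P_w$ be the span of the $N^iW(\Gamma)$, where $i\geq0$, $\Gamma$ is connected with $L'$ loops, and $w-i-L'$ is even and nonnegative. Note that $\mathcal P_{w-2}\subset\mathcal P_w$. The proof has three parts.
\begin{itemize}
\item We reduce diagrams of $f^{abc}$ and $d^{abc}=\Tr(\{T^a,T^b\}T^c)$ to connected graphs of $f$'s, at a controlled cost in powers of $N$.
\item We expand $t_\sigma$ in such diagrams and find $V_n\subset\mathcal P_{n-1}$.
\item We show that one more factor of $N$ reaches every higher loop order of the correct parity.
\end{itemize}

\subsection{Reduction to connected graphs}

We use four local identities:
\begin{align}
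2N\delta^{ab}&=f^{axy}f^{byx},\label{bubble}\\
N\delta_{12}\delta_{34}&=N\delta_{14}\delta_{23}-f^{13e}f^{e42}+\tfrac16\big(X_{12|34}-X_{14|23}\big),\label{join}\\
Nd^{12e}d^{e34}&=B_{1234}+B_{1243}-4\big(2\delta_{12}\delta_{34}+\delta_{13}\delta_{24}+\delta_{14}\delta_{23}\big),\label{dd}\\
f^{zxy}d^{yce}&=-f^{zcy}d^{yxe}-f^{zey}d^{yxc}.\label{slide}
\end{align}
The first is the adjoint Casimir, and the last is the invariance of $d$. The other two follow from \eqref{ctree}--\eqref{cnp} and from $d^{12e}d^{e34}=S_{1234}+S_{1243}-\frac4N\delta_{12}\delta_{34}$.

Let $D$ be a cubic diagram with $n$ legs, any number of $f$ vertices and an even number $2p$ of $d$ vertices. Let it have $m$ components and $\ell$ loops in total. Components without vertices or without legs are allowed, and a closed circle counts as one loop. Then $2(\ell-m)$ equals the number of vertices minus $n$. We claim that
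\begin{equation}
s\equiv j-m-2p+\min(\ell,1)\geq0
\quad\Longrightarrow\quad
N^jD\in\mathcal P_w,\qquad w\equiv j+\ell+m-1 .
\label{claim}
\end{equation}
The proof is by induction on $p$ and, at fixed $p$, on $m$. For $p=0$ and $m=1$ the claim holds by definition.

{\bf Case $m\geq2$.} If $\ell=0$, use \eqref{bubble} to trade one factor of $N$ for a bubble on any edge. This changes neither $s$ nor $w$. We may therefore assume $\ell\geq1$, and $s\geq0$ gives $j\geq1$.

Choose an edge lying on a loop and an edge of another component. Regard them as $\delta_{12}\delta_{34}$ and apply \eqref{join}. Cutting the first edge leaves its component connected, so every resulting diagram has $m-1$ components:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Term & New $(j,\ell,m,p)$ & Change of $w$ & Change of $s$\\\hline
$N\delta_{14}\delta_{23}$ & $(j,\ \ell-1,\ m-1,\ p)$ & $-2$ & $\geq0$\\
tree & $(j-1,\ \ell,\ m-1,\ p)$ & $-2$ & $0$\\
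$X$ & $(j-1,\ \ell+2,\ m-1,\ p)$ & $0$ & $0$\\\hline
\end{tabular}
\end{center}
The induction hypothesis applies to each term.

{\bf Case $m=1$, $p\geq1$.} Take a shortest path joining two distinct $d$ vertices. Its interior vertices are $f$'s. If there are any, apply \eqref{slide} to the first edge, with $x$ the edge along which the path continues. This shortens the path and preserves $j$, $\ell$, $m$ and $p$.

We may thus assume that two $d$'s are adjacent. Since $s\geq0$ gives $j\geq2$, we can apply \eqref{dd}. A $\delta\delta$ term joins the four loose ends in pairs, so it leaves at most two components:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Term & New $(j,\ell,m,p)$ & Change of $w$ & Change of $s$\\\hline
box & $(j-1,\ \ell+1,\ 1,\ p-1)$ & $0$ & $\geq1$\\
$\delta\delta$, connected & $(j-1,\ \ell-1,\ 1,\ p-1)$ & $-2$ & $\geq0$\\
$\delta\delta$, disconnected & $(j-1,\ \ell,\ 2,\ p-1)$ & $0$ & $0$\\\hline
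\end{tabular}
\end{center}
Every term has smaller $p$. This completes the proof of \eqref{claim}.

\subsection{Expansion of the traces}

Expand each trace in $\Tr_\sigma$ by repeated use of
\begin{equation}
T^aT^b=\frac1N\delta^{ab}+\frac12\big(f^{abc}+d^{abc}\big)T^c .
\end{equation}
A trace that breaks into $k$ trees carries the factor $N^{1-k}$. So $\Tr_\sigma$ is a combination of terms $N^{c(\sigma)-m}D$, where $D$ is a forest with $m$ components and $n-2m$ vertices.

The expansion of $\Tr_{\sigma^{-1}}$ is the same with $f\to-f$. In $t_\sigma$ the number of $f$'s therefore has the parity of $n$, and the number of $d$'s is an even number $2p\leq n-2m$.

It follows that $N^{n-c(\sigma)}t_\sigma$ is a combination of terms $N^{n-m}D$ with $\ell=0$. Each has $s=n-2m-2p\geq0$ and $w=n-1$. By \eqref{claim},
\begin{equation}
V_n\subset\mathcal P_{n-1}.
\label{Vn}
\end{equation}

\subsection{Raising the loop order}

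We show that, for every $g\geq0$, the tensor $Nf^{abc}$ is a combination of connected three-leg graphs with $2g+1$ loops. For $g=0$ this is \eqref{bubble}.

For odd $k=2g+1\geq3$, take a ladder with $k$ rungs. Close one rail into a loop through an additional vertex, which carries the third leg \cite{Vogel}. This graph has $k$ loops. By reflection and the genus expansion it equals $h_k(N)f^{abc}$, where $h_k$ is an odd polynomial of degree at most $k$. Contracting with $f^{abc}$ gives
\begin{equation}
2N(N^2-1)\,h_k(N)=\pm\Tr\,\Omega^{k+1},\qquad \Omega=\sum_e\ad T^e\otimes\ad T^e .
\end{equation}
The standard decomposition of the product of two adjoint representations \cite{Cvit} gives the nonzero spectrum of $\Omega$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Eigenvalue & $2$ & $-2$ & $-N$ & $-2N$\\\hline
Multiplicity & $N^2(N-1)(N+3)/4$ & $N^2(N+1)(N-3)/4$ & $2(N^2-1)$ & $1$\\\hline
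\end{tabular}
\end{center}
Thus
\begin{equation}
\Tr\,\Omega^{k+1}=2^kN^2(N^2-3)+2(N^2-1)N^{k+1}+(2N)^{k+1}.
\end{equation}
The term of $h_k$ linear in $N$ is $\pm3\cdot2^{k-1}N$, which is nonzero. Each higher term $N^{2i+1}f^{abc}$ is already a combination of $k$-loop graphs: use the statement for $g-i$ and insert $2i$ bubbles. Subtracting these terms proves the statement for $g$.

Now let $b>n$, so that $V_b=N^{b-n}V_n$. By \eqref{Vn}, this space is contained in the span of the $N^{b-n+i}W(\Gamma)$ with $n-1-i-L'$ even and nonnegative. Use one factor of $N$ to replace a vertex of $\Gamma$ by the combination just constructed, and turn the remaining factors into bubbles. The result has $L'+i+b-n+2g$ loops. A suitable $g\geq0$ makes this any $L\geq b-1$ with the parity of $b-1$. This proves \eqref{bound}.

For sharpness, let $n$ be even and consider $N^{n/2}\delta_{12}\delta_{34}\cdots\delta_{n-1,n}\in V_n$. Its $U(N)$ form is a product of factors $N\Tr(T_iT_{i+1})-\Tr T_i\Tr T_{i+1}$. It has $M_{\emptyset,\emptyset}=\pm1$, so by \eqref{main} it lies in no $C^{(L)}$ with $L\geq2$. For every odd $L\geq n-1$, some relation therefore involves $b=n$.

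\section{Solving the four-, five- and six-point cases}

By \eqref{main}, the number of color relations for $L\geq2$ satisfies
\begin{equation}
\dim V^{(L)}-\dim C^{(L)}\ \geq\ \sum_{g\geq0}\kappa_{L+1-2g}+\rho(n,L),\qquad \kappa_b=\dim V_b-\dim K_b .
\label{count}
\end{equation}
The numbers $\kappa_b$ do not depend on $L$. We bound them from below.

\emph{i) $b=1$.} These are the tree-level decoupling identities. Their rank is $1$ for $n=4$. It is $6$ for $n=5$ and $36$ for $n=6$ (section 3 and table 1 of \cite{Dunbar23}).

\emph{ii) $b=2$.} After \eqref{subst}, the structure $\Tr T_1\Tr T_2\Tr(T_3\cdots T_n)$ comes with $N^{-1}$ and must cancel. The only double trace that contributes to it is $\delta_{12}\Tr(T_3\cdots T_n)$. So every coefficient of this type is fixed by the single traces. This gives $3$, $10$ and $45$ conditions for $n=4,5,6$.

For $n=6$ the structure $\Tr T_1\Tr T_2\Tr T_3\Tr(T_4T_5T_6)$ must also cancel. Among the products of two cubic traces, it receives only $(123)(456)$ and $(132)(456)$, each with weight $2/N^2$. This gives one further condition for each of the ten splittings, so $\kappa_2\geq55$.

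\emph{iii) $b=3$, $n=6$.} These are the two-loop decoupling identities among the $SU(N)$ coefficients with three index loops. Their rank is $30$ (section 4 of \cite{Dunbar23}).

\emph{iv) $b=4$, $n=6$.} The fifteen structures $\Tr(T_iT_k)\prod_{l\neq i,k}\Tr T_l$ come with $N^{-1}$. On the fifteen elements $N\delta\delta\delta$, their coefficients form the incidence matrix $R$ between pairs and pairings of six legs.

The matrix $RR^T-3$ is the adjacency matrix of the Kneser graph of disjoint pairs. Its eigenvalues are $6$, $-3$ and $1$, with multiplicities $1$, $5$ and $9$. So $R$ has rank ten and $\kappa_4\geq10$.

\emph{v) $b=n-1$, $n$ even.} The structure $\prod_i\Tr T_i$ comes with $N^{-1}$. Its coefficient is nonzero on $N^{n/2-1}\delta_{12}\cdots\delta_{n-1,n}$, so $\kappa_{n-1}\geq1$.

Together with section \ref{sec:rank}, this gives the following lower bounds. The totals apply for $L\geq2$ when $n=4,5$, and for $L\geq3$ when $n=6$.
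\begin{center}
\begin{tabular}{|c|ccc|c|c|cc|c|c|}\hline
 & \multicolumn{5}{c|}{Even $L$} & \multicolumn{4}{c|}{Odd $L$}\\\hline
$n$ & $\kappa_1$ & $\kappa_3$ & $\kappa_5$ & $\rho$ & Total & $\kappa_2$ & $\kappa_4$ & $\rho$ & Total\\\hline
4 & 1 & 1 & 0 & 2 & 4 & 3 & 0 & 1 & 4\\
5 & 6 & 0 & 0 & 6 & 12 & 10 & 0 & 0 & 10\\
6 & 36 & 30 & 1 & 9 & 76 & 55 & 10 & 11 & 76\\\hline
\end{tabular}
\end{center}

For the upper bound we use the published computation of the space spanned by the rung-generated graphs. Its codimension in $V^{(L)}$ is
\begin{itemize}
\item $4$, for $n=4$ and $L\geq2$ \cite{Nac};
\item $12$ for even $L\geq2$ and $10$ for odd $L$, for $n=5$ \cite{EN5};
\item $76$, for $n=6$ and $L\geq3$ \cite{EN6}.
\end{itemize}
These graphs are connected cubic graphs, so their span lies in $C^{(L)}$ without any assumption. The three statements are therefore upper bounds on the left hand side of \eqref{count}.

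The upper and lower bounds agree. Hence $C^{(L)}$ equals the rung-generated space, and it also equals the subspace of $K^{(L)}$ on which all the $M_{\alpha,\beta}$ vanish. This proves result III.

The case $n=6$, $L=2$ is exceptional. It has $80$ relations \cite{EN6}, a number confirmed with an explicit two-loop basis in \cite{Dunbar26}.

\section{Conclusions}

We have extended the study of off-shell color relations in the nonlinear sigma model from tree level to all loop orders. The determinant identity \eqref{main} holds at every multiplicity from two loops on, and \eqref{redef} carries it to any parametrization. Apart from reflection, every $SU(N)$ color relation is confined to terms with at most $n$ index loops. Up to six points and from three loops on, the list of relations is complete.

For $n\geq7$ we have not shown that \eqref{main}, decoupling and reflection exhaust the relations with $b\leq n$. Completeness here always refers to color relations, and further relations of kinematic origin are not excluded. Higher-derivative operators are covered only if their color factors are trees of structure constants. The full list for general $n$, and an all-loop counterpart of the off-shell BCJ relation, remain open.

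\end{document}
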